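\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riffle shuffles and zeta values of root systems]
{A riffle shuffle proof of the theorem of Komori, Matsumoto and Tsumura
on shuffle products and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 05A19, 60C05}

\begin{abstract}
Komori, Matsumoto and Tsumura proved that every stage in the expansion of a
shuffle product of multiple zeta values is a zeta value of a root system of
type $A$, and that consecutive stages are related by a partial fraction
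decomposition. We derive their theorem from one observation: when two packets
of weighted cards are riffled together, each move multiplies the summand of the
series by the probability of that move. The recursion for words, the partial
fraction formula and the correspondence between them all come from this
observation, and need no separate inductions. As an application, we give a
short proof of the extended double shuffle relations without integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, while $\Q$ and $\R$ are
the rational and the real fields. Empty sums are $0$ and empty products
are $1$.

For $k_1,\ldots,k_h\in\N$, the series
\begin{equation}\label{mzv}
\zeta(k_1,\ldots,k_h)=\sum_{m_1>\cdots>m_h>0}\frac{1}{m_1^{k_1}\cdots m_h^{k_h}}
\end{equation}
converges if and only if $k_1\geq2$. Its sum is then called a multiple zeta
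value (MZV); see Hoffman \cite{Ho1} and Zagier \cite{Za}.

We use the algebraic notation of Hoffman \cite{Ho2}. Put
$\fH=\Q\langle x,y\rangle$, $\fH^1=\Q+\fH y$, $\fH^0=\Q+x\fH y$ and
$z_k=x^{k-1}y$. The linear map $Z:\fH^0\to\R$ sends $1$ to $1$ and
$z_{k_1}\cdots z_{k_h}$ to $\zeta(k_1,\ldots,k_h)$. The harmonic product $*$ on
$\fH^1$ and the shuffle product $\sh$ on $\fH$ are the bilinear products with
unit $1$ such that
\begin{align}
z_pu*z_qv&=z_p(u*z_qv)+z_q(z_pu*v)+z_{p+q}(u*v),\label{harm}\\
\alpha u\sh\beta v&=\alpha(u\sh\beta v)+\beta(\alpha u\sh v)
\qquad(\alpha,\beta\in\{x,y\}).\label{shuf}
\end{align}
The map $Z$ respects both products. For $*$ this is read off from
\eqref{mzv}, whereas for $\sh$ it is usually deduced from iterated integrals.

Komori, Matsumoto and Tsumura \cite{KMT} explained the shuffle product in terms
of series. The expansion of a shuffle product passes through expressions
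$w(u\sh v)$, where $u,v,w$ are words. Their main theorem identifies
$Z(w(u\sh v))$ with a zeta value of a root system of type $A$, and each step of
the expansion with a partial fraction decomposition. Their proof has three
parts: a binomial recursion for words, proved by a double induction with three
cases; a binomial partial fraction formula, which has its own induction; and an
induction on the depth that matches the two.

Other approaches have since appeared. Guo and Xie \cite{GX} proved a shuffle
formula for the individual summands of MZVs by means of integral operators.
Yamamoto \cite[Section 3.3]{Ya} wrote the series of \cite{KMT} as integrals
attached to labeled posets, and obtained their recursion by refining the order.
The shortest treatment without integrals known to us is that of Seki
\cite[Section 3]{Se1}. He shifts three exponents in the series, and transforms
the resulting connected sum by an algorithm that chooses among two transport
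relations and a symmetry.

In this paper we give a proof with a single kind of step, the same for $x$ and
for $y$. Regard $u$ and $v$ as packets of cards, in which each $x$ has mass $0$
and each $y$ has a positive integral mass. Deal the cards one by one, choosing
a packet each time with probability proportional to its remaining mass. We
shall see that \emph{a move multiplies the summand of the series by its
probability}. Since probabilities add up to $1$, every rule for stopping the
deal gives a partial fraction decomposition. Dealing to the end gives the first
half of the theorem of \cite{KMT}, and stopping at the first $y$ gives the
second half.

The theorems below are known, and our contribution is the proof. Its
ingredients have the following precedents. When all cards have mass $1$, the
deal is the Gilbert--Shannon--Reeds riffle (see \cite{BD}). The identity
obtained by dealing to the end is that of Guo and Xie \cite{GX}. The mass $0$
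is implicit in their work, where $x$ acts as the member $I_0$ of a family of
integral operators $I_\lambda$. Stopping at the first $y$ is the classical
problem of points, which gives a well-known proof of the Chaundy--Bullard
identity; Koornwinder and Schlosser \cite{KS1,KS2} trace that proof back to
de Montmort. The same count of orderings occurs in \cite{Ya}. Finally, the
device of recognizing the terms of an identity as probabilities is familiar
from hook length formulas \cite{GNW,SY}.

In Section \ref{sec-2} we state the results, and in Section \ref{sec-3} we work
out two small cases. Section \ref{sec-4} contains the whole proof of the main
theorem. In Section \ref{sec-5} we deduce the extended double shuffle
relations, and in Section \ref{sec-6} we comment on the further results of
\cite{KMT}.

\section{Main results}\label{sec-2}

With the variables ordered as in \cite{KMT}, the zeta-function of the root
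system $A_h$ is
\begin{equation}\label{root}
\zeta_h(\{s_{ij}\};A_h)=\sum_{l_1,\ldots,l_h\in\N}\
\prod_{1\leq i\leq j\leq h}(l_i+l_{i+1}+\cdots+l_{h+i-j})^{-s_{ij}}.
\end{equation}
Let $a,b,c\in\N_0$ with $h=a+b+c\geq1$, and consider the words
\[
u=z_{p_a}\cdots z_{p_1},\qquad v=z_{q_b}\cdots z_{q_1},\qquad
w=z_{r_c}\cdots z_{r_1}\qquad(p_\eta,q_\xi,r_\sigma\in\N).
\]
We write $\zeta(w;u,v)=\zeta_h(\{d_{ij}\};A_h)\in(0,\infty]$, where
\begin{equation}\label{dij}
d_{ij}=
\begin{cases}
r_{c+1-j}&(i=1,\ 1\leq j\leq c),\\
p_{h+1-j}&(i=1,\ b+c<j\leq h),\\
q_{h+1-j}&(i=a+1,\ a+c<j\leq h),\\
0&(\text{otherwise}).
\end{cases}
\end{equation}
Rename the summation variables in \eqref{root} as
$l_1,\ldots,l_a,m_1,\ldots,m_b,n_1,\ldots,n_c$, and put
\[
L_\eta=l_1+\cdots+l_\eta,\quad M_\xi=m_1+\cdots+m_\xi,\quad
K_\sigma=L_a+M_b+n_1+\cdots+n_\sigma.
\]
The first three lines of \eqref{dij} are then the exponents of $K_{c+1-j}$,
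$L_{h+1-j}$ and $M_{h+1-j}$, so that
\begin{equation}\label{series}
\zeta(w;u,v)=\sum_{l_\eta,m_\xi,n_\sigma\in\N}\
\prod_{\sigma=1}^cK_\sigma^{-r_\sigma}\prod_{\eta=1}^aL_\eta^{-p_\eta}
\prod_{\xi=1}^bM_\xi^{-q_\xi}.
\end{equation}
In particular, $\zeta(w;1,1)$ is the series $\zeta(r_c,\ldots,r_1)$.

When $a,b\geq1$, write $u=z_pu'$ and $v=z_qv'$, so that $p=p_a$ and $q=q_b$.
A step of the shuffle product procedure of \cite{KMT} is the identity
\begin{equation}\label{spp}
\begin{split}
w(u\sh v)={}&\sum_{\tau=0}^{q-1}\binom{p-1+\tau}{\tau}
wz_{p+\tau}(u'\sh z_{q-\tau}v')\\
&+\sum_{\tau=0}^{p-1}\binom{q-1+\tau}{\tau}
wz_{q+\tau}(z_{p-\tau}u'\sh v'),
\end{split}
\end{equation}
and the partial fraction decomposition to be compared with it is
\begin{equation}\label{pfd}
\begin{split}
\frac1{X^pY^q}={}&\sum_{\tau=0}^{q-1}\binom{p-1+\tau}{\tau}
\frac1{(X+Y)^{p+\tau}Y^{q-\tau}}\\
&+\sum_{\tau=0}^{p-1}\binom{q-1+\tau}{\tau}
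\frac1{(X+Y)^{q+\tau}X^{p-\tau}}.
\end{split}
\end{equation}
We assume neither formula; both come out of the proof of the main theorem.

\begin{theorem}[{\cite[Theorem 2.3]{KMT}}]\label{main}
Suppose that the series $\zeta(w;u,v)$ converges.
\begin{enumerate}
\item[(i)] The element $w(u\sh v)$ lies in $\fH^0$, and
\[
Z(w(u\sh v))=\zeta_{a+b+c}(\{d_{ij}\};A_{a+b+c}).
\]
\item[(ii)] Let $a,b\geq1$. Then \eqref{spp} and \eqref{pfd} hold, and they
correspond term by term. That is, inserting \eqref{pfd} with
$(X,Y)=(L_a,M_b)$ into \eqref{series} splits that series into the zeta values
of root systems
\[
\zeta(wz_{p+\tau};u',z_{q-\tau}v'),\qquad
\zeta(wz_{q+\tau};z_{p-\tau}u',v'),
\]
each with its binomial coefficient, and each piece is the image under $Z$ of
the corresponding term of \eqref{spp}.
\end{enumerate}
\end{theorem}

To state the application, we recall an algebraic fact (see
\cite[Proposition 1]{IKZ}). Under $\sh$, the algebra $\fH^1$ is the polynomial
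ring over $\fH^0$ in $y$. The $i$th shuffle power of $y$ is $i!\,y^i$, so every
$g\in\fH^1$ is uniquely a finite sum $\sum_{i\geq0}y^i\sh g_i$ with
$g_i\in\fH^0$. The regularized value of $g$ is
\begin{equation}\label{reg}
Z^{\sh}(g)=\sum_{i\geq0}Z(g_i)\frac{T^i}{i!}\in\R[T].
\end{equation}
According to \cite[Theorem 2.6]{KMT}, the following relations can be proved
without the iterated integral expression of MZVs. Our proof uses no integrals.

\begin{theorem}\label{eds}
We have
\begin{align}
Z(w_1\sh w_2)&=Z(w_1)Z(w_2)&&(w_1,w_2\in\fH^0),\label{hom}\\
Z^{\sh}(w_1*w_2-w_1\sh w_2)&=0&&(w_1\in\fH^1,\ w_2\in\fH^0).\label{edsr}
\end{align}
\end{theorem}

\section{Examples of depth two and three}\label{sec-3}

This section only illustrates the method and is not used later. For
$l,m\in\N$, put $s=l/(l+m)$ and $t=m/(l+m)$.

First let $u=v=xy$, so that the packets are $(0,l)$ and $(0,m)$. Until a
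positive card is dealt, they are chosen with probabilities $s$ and $t$. After
that only one packet is left. The outcomes $(0,l,0,m)$, $(0,0,l,m)$,
$(0,m,0,l)$ and $(0,0,m,l)$ therefore have probabilities $s^2$, $2s^2t$, $t^2$
and $2st^2$. These add up to $1$, and division by $l^2m^2$ gives
\[
\frac1{l^2m^2}=\frac1{(l+m)^2m^2}+\frac2{(l+m)^3m}
+\frac1{(l+m)^2l^2}+\frac2{(l+m)^3l}.
\]
Summing over $l$ and $m$, we get $\zeta(2)^2=2\zeta(2,2)+4\zeta(3,1)$. The same
outcomes, read as words, give $xy\sh xy=2xyxy+4xxyy$.

Next let $u=xy$, $v=y$ and $w=z_r$ with $r\geq2$. The packets $(0,l)$ and $(m)$
yield $(m,0,l)$, $(0,m,l)$ and $(0,l,m)$ with probabilities $t$, $st$ and
$s^2$. Divide $1=t+st+s^2$ by $(l+m+n)^rl^2m$ and sum over $l,m,n\in\N$. The
result is
\[
\zeta(z_r;z_2,z_1)=\zeta(r,1,2)+2\zeta(r,2,1)=Z(z_r(z_2\sh z_1)).
\]

\section{Proof of the main theorem}\label{sec-4}

Let $[w;u,v]$ be the set of triples of sequences $P=(W;U,V)$ obtained from the
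words $w,u,v$ by replacing every $x$ by $0$ and every $y$ by a positive
integer, these integers being chosen independently. We call the entries
\emph{cards}, and write $|U|$ and $|V|$ for the sums of $U$ and $V$. As $u$ and
$v$ are empty or end in $y$, these sums vanish only for empty sequences.

The \emph{load} of a card of $U$ or $V$ is the sum of that card and all later
cards of its sequence. The load of a card of $W$ is the analogous sum in $W$,
plus $|U|+|V|$. Put
\[
F(P)=\prod_{\text{cards of }P}\frac1{\text{load}}.
\]
Call the positive cards of $U$, in order, $l_a,\ldots,l_1$, and those of $V$
and $W$ likewise $m_b,\ldots,m_1$ and $n_c,\ldots,n_1$. The $p_\eta$ cards
coming from $z_{p_\eta}$ all have load $L_\eta$. Similarly, those coming from
$z_{q_\xi}$ and $z_{r_\sigma}$ have loads $M_\xi$ and $K_\sigma$. Thus $F(P)$
is the summand of \eqref{series}:
\begin{equation}\label{sumF}
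\zeta(w;u,v)=\sum_{P\in[w;u,v]}F(P).
\end{equation}

A \emph{move} transfers the first card of $U$ or of $V$ to the end of $W$. As
long as $U$ and $V$ are not both empty, we choose between them with
probabilities
\[
\frac{|U|}{|U|+|V|}\qquad\text{and}\qquad\frac{|V|}{|U|+|V|}.
\]

\begin{lemma}\label{key}
A move multiplies $F$ by the probability of that move.
\end{lemma}

\begin{proof}
Say the card is taken from $U$. Its load changes from $|U|$ to $|U|+|V|$, both
sums being taken before the move. The cards left in $U$ and $V$ keep their
loads. So do the cards already in $W$, since $W$ gains what $U$ loses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Moves can be made in the same way on the triple of words $(w;u,v)$. Fix a rule
that decides, from the moves made on the words so far, when to stop. Let $\pi$
range over the finitely many sequences of moves that go on until the stop.
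Write $(w_\pi;u_\pi,v_\pi)$ and $P_\pi$ for the results of applying $\pi$ to
$(w;u,v)$ and to $P\in[w;u,v]$. Then
\begin{equation}\label{pair}
w(u\sh v)=\sum_\pi w_\pi(u_\pi\sh v_\pi),\qquad
F(P)=\sum_\pi F(P_\pi).
\end{equation}
The first equality holds because the definition of $\sh$ expands $w(u\sh v)$ as
the sum over the available moves. The second holds because $F(P_\pi)/F(P)$ is
the probability of $\pi$, by Lemma \ref{key}. Moreover, a given $\pi$ merely
rearranges the cards in a fixed way, so $P\mapsto P_\pi$ is a bijection from
$[w;u,v]$ onto $[w_\pi;u_\pi,v_\pi]$. For both rules used below, $w_\pi$ ends
in $y$, and \eqref{sumF} gives
\begin{equation}\label{piece}
\sum_{P\in[w;u,v]}F(P_\pi)=\zeta(w_\pi;u_\pi,v_\pi).
\end{equation}
All terms are positive, so sums may be rearranged freely.

(i) \emph{Stop when $u$ and $v$ are exhausted.} Then $u_\pi=v_\pi=1$, and
\eqref{sumF}--\eqref{piece} give
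\[
w(u\sh v)=\sum_\pi w_\pi,\qquad\zeta(w;u,v)=\sum_\pi\zeta(w_\pi;1,1).
\]
Since $\zeta(w;u,v)$ is finite, so is every $\zeta(w_\pi;1,1)$. Hence
$w_\pi\in\fH^0$ and $\zeta(w_\pi;1,1)=Z(w_\pi)$, which proves (i).

(ii) \emph{Stop as soon as a letter $y$ has been moved.} Suppose that it comes
from $u$. It is preceded by $p-1$ letters $x$ from $u$ and by $\tau$ letters
$x$ from $v$, where $0\leq\tau\leq q-1$, in any of $\binom{p-1+\tau}{\tau}$
orders. Only zeros are moved before the last move, so at every choice
$|U|=L_a=X$ and $|V|=M_b=Y$. For each of these $\pi$ we therefore have
\[
(w_\pi;u_\pi,v_\pi)=(wz_{p+\tau};u',z_{q-\tau}v'),\qquad
\frac{F(P_\pi)}{F(P)}=\frac{X^pY^\tau}{(X+Y)^{p+\tau}}.
\]
The sequences whose last letter comes from $v$ are described symmetrically.
Thus the first equality of \eqref{pair} is \eqref{spp}, and the second is, term
by term, \eqref{pfd} multiplied by $X^pY^qF(P)$. (For $a=b=1$ the pair $(X,Y)$
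runs through $\N^2$, so \eqref{pfd} holds identically.) By \eqref{piece}, the
term belonging to $\pi$ sums to $\zeta(w_\pi;u_\pi,v_\pi)$. This is at most
$\zeta(w;u,v)$, so by (i) it equals $Z(w_\pi(u_\pi\sh v_\pi))$.
\end{proof}

\begin{remark}
The equalities \eqref{pair} and \eqref{piece} do not require convergence. The
proof of (i) thus shows that $\zeta(w;u,v)$ is finite exactly when every word
of $w(u\sh v)$ begins with $x$. For $a,b\geq1$ this means that $r_c\geq2$ if
$c\geq1$, and that $p_a,q_b\geq2$ if $c=0$. This is the criterion stated in
\cite[Remark 2.5]{KMT}.
\end{remark}

\section{Extended double shuffle relations}\label{sec-5}

In \cite{KMT}, the passage from \eqref{hom} to \eqref{edsr} is made by
reference to Ihara, Kaneko and Zagier \cite{IKZ}. We give a direct argument.
Its plan is due to Seki \cite{Se2}: show that the truncated sums of
$w_1*w_2-w_1\sh w_2$ tend to $0$, and then compare powers of $\log N$. For the
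first step he uses the discrete iterated integral formula of Maesaka, Seki and
Watanabe. We use instead the well-known convolution formula \eqref{conv}, which
is contained in \eqref{pair}.

\begin{proof}[Proof of Theorem \ref{eds}]
For $c=0$ the series \eqref{series} is a product of two series \eqref{mzv}.
Hence \eqref{hom} follows from Theorem \ref{main}(i) by linearity.

Define the linear map $Z_N:\fH^1\to\Q$ by $Z_N(1)=1$ and by restricting
\eqref{mzv} to $m_1\leq N$. Splitting a product of two such sums according to
the order of their largest indices reproduces \eqref{harm}. This gives the
classical formula \cite{Ho2}
\begin{equation}\label{harmN}
Z_N(u*v)=Z_N(u)Z_N(v)\qquad(u,v\in\fH^1).
\end{equation}

Let $u,v$ be words as in Section \ref{sec-2}, with $a,b\geq1$, and put
$f_l=Z_l-Z_{l-1}$. Take $w=1$ in \eqref{pair}, deal to the end, and sum over
those $P$ with $|U|+|V|\leq N$. Moves preserve the sum of all cards, so we
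obtain
\begin{equation}\label{conv}
Z_N(u\sh v)=\sum_{\substack{l,m\in\N\\ l+m\leq N}}f_l(u)f_m(v).
\end{equation}
Suppose that $v\in\fH^0$, and put $H_N=\sum_{k=1}^N1/k$. Then
$f_l(u)\leq H_l^{a-1}/l$ and $f_m(v)\leq H_m^{b-1}/m^2$. In the range
$l,m\leq N<l+m$ we have $1<(l+m)/N$, and each $m$ occurs with exactly $m$
values of $l$. Therefore
\begin{align*}
0\leq Z_N(u)Z_N(v)-Z_N(u\sh v)
&\leq\frac{H_N^{a+b-2}}{N}\sum_{l,m\leq N<l+m}
\left(\frac1{m^2}+\frac1{lm}\right)\\
&\leq\frac{H_N^{a+b-2}(H_N+H_N^2)}{N}.
\end{align*}
The same bounds on $f_l$ and $f_m$ give $Z_N(u)\leq H_N^a$ and
$Z(v)-Z_N(v)=O(N^{-1/2})$. Hence, as $N\to\infty$,
\begin{equation}\label{asym}
Z_N(u\sh v)=Z_N(u)Z_N(v)+o(1)=Z_N(u)Z(v)+o(1).
\end{equation}
This is clear also when $u=1$ or $v=1$, so by linearity it holds for all
$u\in\fH^1$ and $v\in\fH^0$.

Now let $g=w_1*w_2-w_1\sh w_2=\sum_iy^i\sh g_i$ with $g_i\in\fH^0$. By
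\eqref{harmN} and \eqref{asym} we have $Z_N(g)\to0$. Applying \eqref{asym} to
each $y^i\sh g_i$, we find
\begin{equation}\label{limit}
\sum_iZ(g_i)Z_N(y^i)\longrightarrow0.
\end{equation}
For $i\geq1$, repeated use of \eqref{conv} with $y\sh y^{i-1}=iy^i$ gives
\[
i!\,Z_N(y^i)=\sum_{l_1+\cdots+l_i\leq N}\frac1{l_1\cdots l_i},
\]
which lies between $H_{\lfloor N/i\rfloor}^i$ and $H_N^i$. Thus
$Z_N(y^i)\sim(\log N)^i/i!$ for every $i\geq0$. If some $Z(g_i)$ were nonzero,
the term with the largest such $i$ would dominate and contradict
\eqref{limit}. So all $Z(g_i)$ vanish, and $Z^{\sh}(g)=0$ by \eqref{reg}.
\end{proof}

\section{Concluding remarks}\label{sec-6}

In \cite[Section 6]{KMT}, a further computation shows that a single application
of \eqref{shuf} to two words of $\fH^0$ also corresponds to a partial fraction
decomposition. Here this is a third stopping rule: stop after one move. Indeed,
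for $a,b\geq1$ we may allow $w$ to be any word in $x$ and $y$, and take
\eqref{sumF} as the definition of $\zeta(w;u,v)$. The proofs of \eqref{pair},
\eqref{piece} and the equality $Z(w(u\sh v))=\zeta(w;u,v)$ are unchanged. For
$w=x^r$ the cards of $W$ contribute the factor $(L_a+M_b)^{-r}$, and we recover
\cite[Lemma 6.1]{KMT}. If we stop after one move, then \eqref{pair} matches
\eqref{shuf} with
\[
\frac1{XY}=\frac1{(X+Y)Y}+\frac1{(X+Y)X},
\]
whatever the first letters of $u$ and $v$ may be.

The decomposition in Theorem \ref{main}(ii) involves only the factor
$L_a^{-p_a}M_b^{-q_b}$ of the summand. The resulting identity of series
therefore remains valid for complex values of the other exponents, wherever the
series converge absolutely. This is the observation from which the functional
relations of \cite[Section 5]{KMT} are derived, so the present proof retains
that application.

\end{document}
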